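\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Rm}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pm}{\mathbb P}
\newcommand{\bD}{\mathbf D}

\title{A short proof of the phase diffusion limit\\ in weakly mismatched random media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bal and Ryzhik showed that the position, momentum and phase difference of two high frequency waves in slightly different random media converge jointly to a diffusion. We give a short proof of this theorem, in path space and under the original hypotheses. It rests on one exact identity for correctors of finite length and on one stopping time. The Kesten--Papanicolaou theorem on momentum diffusion is not used, and follows as a special case for the potentials considered here.
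\end{abstract}

\section{Introduction}

Two waves launched from the same source into slightly different random media gradually lose their coherence. At high frequency they follow the same ray $(X^\delta,K^\delta)$ and accumulate a phase difference $Z^\delta$ along it. Bal and Ryzhik \cite{BR} showed that, in dimension $d\ge3$, the triple $(X^\delta,K^\delta,Z^\delta)$ converges to a diffusion as the correlation length $\delta$ of the media tends to zero. This gives a Fokker--Planck equation for the correlation of the two waves.

The difficulty is that the medium does not change in time, so a ray that returns to its past meets randomness it has already used. For the ray alone, this was overcome by Kesten and Papanicolaou \cite{KP}, who modified the dynamics by path-dependent cut-offs. Their method was developed further in \cite{BKR,KR}. Two-dimensional media are treated in \cite{DGL,KR2}, and a related model with moving scatterers in \cite{BLB}. The proof in \cite{BR} builds on this theory. It takes a mixing lemma from \cite{BKR}, and from \cite{KR} an estimate for stopping times that detect sharp turns and near returns on a time mesh. It then analyzes four terms by repeated linearization of the trajectory.

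The proof below uses none of these results. It has two main ingredients. First, we take the correctors of the formal expansion in \cite{BR} and cut them off at a finite length. The expansion then becomes an exact identity, (\ref{identity}) below. Apart from small remainders, its only error term is a centered function of the medium \emph{ahead} of the ray, and this term is removed by a covariance inequality. Second, we stop the ray when its mean velocity over some time interval becomes small. This one condition excludes both sharp turns and returns. The smallest mean velocity is a continuous functional of the path, so the stopping can be removed by weak convergence alone, once we know that the limiting ray is a simple curve.

Several of the tools have earlier sources. Corrected test functions are the method of \cite{PSV,Kushner}. Stopping before a self-intersection, and then appealing to the behavior of the limit, is the strategy of \cite{KP}. Continuing the stopped process by the limit diffusion is the augmented process of \cite{KR}. Our decoupling step is a crude relative of the mixing lemmas of \cite{KP,BKR}, and the hypoellipticity of the limit was already used in \cite{BKR}. The contribution here is the combination of the two ingredients above, which makes the cut-off dynamics, the time meshes and the linearizations unnecessary. We obtain the theorem of \cite{BR} in full. We do not obtain a rate of convergence, which is not part of that theorem but is available from the methods of \cite{BR,KR}.

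Section \ref{sec:liouv} describes the model. Section \ref{sec:phase} states the main result, Theorem \ref{thm}, and studies the limit process. The theorem is proved in Section \ref{sec:proof}. Besides standard facts on Sobolev spaces and stochastic differential equations, we quote three general results: Ibragimov's covariance inequality, H\"ormander's theorem and Aldous's tightness criterion. Each is stated where it is first needed.

\section{The random Liouville equation}\label{sec:liouv}

\subsection{The characteristics}

In the high frequency limit considered in \cite{BR}, the cross Wigner transform of the two waves solves
\begin{equation}\label{liouv}
\partial_tW_\delta+k\cdot\nabla_xW_\delta-\frac1{\sqrt\delta}\nabla V\Big(\frac x\delta\Big)\cdot\nabla_kW_\delta=\frac i{\sqrt\delta}S\Big(\frac x\delta\Big)W_\delta,\qquad W_\delta|_{t=0}=W_0.
\end{equation}
Here $V$ is the common random potential and $S$ is the mismatch. The characteristics are
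\begin{equation}\label{char}
\dot X^\delta=-K^\delta,\qquad \dot K^\delta=\frac1{\sqrt\delta}\nabla V\Big(\frac{X^\delta}\delta\Big),\qquad \dot Z^\delta=\frac1{\sqrt\delta}S\Big(\frac{X^\delta}\delta\Big).
\end{equation}
If they start at $(x,k,0)$, then $W_\delta(t,x,k)=e^{iZ^\delta(t)}W_0(X^\delta(t),K^\delta(t))$.

It is convenient to treat momentum and phase together. Put
\[
p=(k,z)\in\Rm^{d+1},\qquad f=(\nabla V,S),\qquad P^\delta=(K^\delta,Z^\delta),\qquad Y^\delta=X^\delta/\delta.
\]
Then (\ref{char}) reads
\begin{equation}\label{char2}
\dot Y^\delta=-\delta^{-1}K^\delta,\qquad \dot P^\delta=\delta^{-1/2}f(Y^\delta).
\end{equation}

\subsection{The random medium}

We make the same assumptions on $F=(V,S)$ as \cite{BR}. The open ball with center $c$ and radius $r$ is denoted by $B(c,r)$.
\begin{itemize}
\item[(A1)] The field $F$ is stationary and has mean zero. Its realizations are $C^2$, and $F$, $\nabla F$, $\nabla^2F$ are bounded by a deterministic constant.
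\item[(A2)] Let $\phi(\rho)$ be the supremum of $|\Pm(E_2)-\Pm(E_2|E_1)|$ over $r>0$, events $E_1$ determined by $F$ in $B(0,r)$, and events $E_2$ determined by $F$ outside $B(0,r+\rho)$. Then $\phi(\rho)$ decays faster than any power of $\rho$.
\item[(A3)] The correlation tensor $R(y)=\E[F(0)\otimes F(y)]$ is $C^\infty$. Its entries are written $R^{VV}$, $R^{SS}$, $R^{SV}(y)=\E[S(0)V(y)]$, and so on.
\item[(A4)] The power spectrum $\hat R^{VV}$ does not vanish identically on any hyperplane $k^\perp$, $k\ne0$.
\end{itemize}

Mixing will be used only through Ibragimov's inequality \cite[\S20, Lemma 1]{Bill}. If $\xi$ is determined by $F$ in $B(c,r)$ and $\eta$ by $F$ outside $B(c,r+\rho)$, then
\begin{equation}\label{cov}
|\E[\xi\eta]-\E\xi\,\E\eta|\le2\phi(\rho)^{1/2}\|\xi\|_{L^2}\|\eta\|_{L^2}.
\end{equation}
By stationarity, the center $c$ is arbitrary.

By (A3), $F$ has mean square derivatives of all orders. They are stationary, and they are also the weak derivatives of $F$. Hence
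\begin{equation}\label{sob}
\E\|F\|^2_{H^n(B(0,r))}=C_nr^d\qquad\hbox{for every }n,
\end{equation}
and $F$ is almost surely smooth. Applying (\ref{cov}) to $\partial^\alpha R(y)=\E[F(0)\otimes\partial^\alpha F(y)]$ shows that $R$ is a Schwartz function.

\section{The phase diffusion}\label{sec:phase}

\subsection{The main result}

Subscripts on $R$ denote partial derivatives, and repeated indices $m,n$ are summed from $1$ to $d$. For $k\neq0$ define
\[
D_{mn}(k)=-\int_0^\infty R^{VV}_{mn}(sk)\,ds,\qquad D_m(k)=\int_0^\infty R^{SV}_m(sk)\,ds,\qquad \kappa(k)=\int_0^\infty R^{SS}(sk)\,ds,
\]
\[
E_m(k)=-\int_0^\infty s\,\Delta R^{VV}_m(sk)\,ds,\qquad E(k)=\int_0^\infty s\,\Delta R^{SV}(sk)\,ds.
\]
The following is the main theorem of \cite{BR}.

\begin{theorem}\label{thm}
Let $d\ge3$ and assume {\rm(A1)--(A4)}. Start $(\ref{char})$ at $(x_0,k_0,z_0)$ with $k_0\ne0$. As $\delta\to0$, the process $(X^\delta,K^\delta,Z^\delta)$ converges in law in $C([0,\infty);\Rm^{2d+1})$ to the diffusion $(X,K,Z)$ with the same starting point and the generator
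\begin{equation}\label{gen}
{\cal L}=D_{mn}(k)\partial_{k_m}\partial_{k_n}+[D_m(k)+D_m(-k)]\partial_{k_m}\partial_z+\kappa(k)\partial_z^2+E_m(k)\partial_{k_m}+E(k)\partial_z-k\cdot\nabla_x.
\end{equation}
\end{theorem}

In particular, for bounded continuous $W_0$, the average $\E W_\delta$ of the solution of (\ref{liouv}) converges to $\E[e^{iZ(t)}W_0(X(t),K(t))]$.

By stationarity we may take $x_0=0$. We set $v=|k_0|$, and call $\{v/2\le|k|\le2v\}$ \emph{the shell}. The energy $|K^\delta|^2/2+\sqrt\delta\,V(Y^\delta)$ is conserved, so
\begin{equation}\label{energy}
\big||K^\delta(t)|-v\big|\le C\sqrt\delta\qquad\hbox{for all }t\ge0.
\end{equation}

\subsection{The limit process}\label{sec:limit}

Define the $(d+1)\times(d+1)$ matrix $a$ and the operator $L$ by
\begin{equation}\label{a}
a_{ij}(k)=\int_0^\infty\E[f_i(0)f_j(-sk)]\,ds,\qquad Lg=\sum_{i,j=1}^{d+1}\partial_{p_i}\big(a_{ij}\,\partial_{p_j}g\big).
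\end{equation}
Since $R$ is Schwartz, $a$ is smooth for $k\ne0$. Its entries are
\[
a_{mn}=D_{mn}(k),\qquad a_{m,d+1}=D_m(k),\qquad a_{d+1,m}=D_m(-k),\qquad a_{d+1,d+1}=\kappa(k).
\]
Moreover, $\partial_{k_n}D_{nm}=E_m$ and $\partial_{k_m}D_m=E$. Thus ${\cal L}=L-k\cdot\nabla_x$. Both $X^\delta$ and $X$ are obtained from the momentum by the continuous map $K\mapsto-\int_0^\cdot K$. It therefore suffices to prove that $P^\delta$ converges to the diffusion $P=(K,Z)$ generated by $L$.

On functions of $k$ alone, $L$ acts as $\nabla_k\cdot\bD\nabla_k$, where $\bD=(D_{mn})$. Fourier inversion gives
\begin{equation}\label{fourier}
\bD(k)=\frac1{2(2\pi)^{d-1}|k|}\int_{k^\perp}\xi\otimes\xi\;\hat R^{VV}(\xi)\,d\xi.
\end{equation}
Hence $\bD(k)k=0$, so $L$ annihilates functions of $|k|$ and $|K(t)|\equiv v$. We may therefore multiply $a$ by a smooth non-negative function of $|k|$ that has compact support in $(0,\infty)$ and equals one near the shell. This does not change the limit process, and from now on $L$ denotes the modified operator. Its coefficients are bounded together with all their derivatives.

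The matrix $a+a^T$ is non-negative. Indeed, before the modification it is the limit, as $r\to\infty$, of the covariance of $r^{-1/2}\int_0^rf(sk)\,ds$. Its square root $\Sigma$ is thus Lipschitz \cite[Theorem 5.2.3]{SV}. With $b_j=\sum_i\partial_{p_i}a_{ij}$, the equation
\begin{equation}\label{sde}
dP=b(P)\,dt+\Sigma(P)\,dw
\end{equation}
has a unique solution, and its law is the unique solution of the martingale problem for $L$ \cite[Chapter 6]{SV}.

The next lemma is the only place where $d\ge3$ and (A4) are used.

\begin{lemma}\label{lem:simple}
Almost surely, the curve $X(t)=-\int_0^tK(s)\,ds$, $t\ge0$, has no self-intersections.
\end{lemma}

\noindent{\bf Proof.} We first show that, for $t>0$ and any starting point, $(X(t),K(t))$ has a density on $\Rm^d\times\{|k|=v\}$. By H\"ormander's theorem \cite{Hor,IK}, this holds for a diffusion with generator $\sum_{j\ge1}W_j^2+W_0$ if the smooth vector fields $W_j$, $j\ge1$, together with the iterated brackets of $W_0,W_1,\dots$, span every tangent space.

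The function $\hat R^{VV}$ is continuous and non-negative. By (A4) it is positive on a non-empty open subset of $k^\perp$, so (\ref{fourier}) shows that $\bD(k)$ has range $k^\perp$. With $\hat k=k/|k|$, the matrix $\bD^{1/2}=(\bD+\hat k\otimes\hat k)^{1/2}-\hat k\otimes\hat k$ is therefore smooth, and its columns $e_1,\dots,e_d$ span $k^\perp$. The generator of $(X,K)$ has the required form, with
\[
W_j=e_j\cdot\nabla_k,\qquad W_0=\sum_j(\nabla_k\cdot e_j)W_j-k\cdot\nabla_x.
\]
The fields $W_1,\dots,W_d$ span the directions tangent to the sphere. Modulo these directions,
\[
[W_j,W_0]=-e_j\cdot\nabla_x,\qquad[W_j,[W_j,W_0]]=-(W_je_j)\cdot\nabla_x.
\]
The first brackets give all $x$-directions orthogonal to $k$. Differentiating $k\cdot e_j=0$ yields $k\cdot W_je_j=-|e_j|^2$, so the second brackets give the remaining direction. Hence the density exists.

Now fix rationals $0\le t_1<t_2$ and condition on the path up to time $t_1$. Let $X^k$ be the position of an independent copy of the diffusion started at $(0,k)$. The copy started at $(x,k)$ has position $x+X^k$. It meets $X([0,t_1])$ only if $x$ lies in the range of
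\[
(s,t)\mapsto X(s)-X^k(t),\qquad 0\le s\le t_1,\quad t\ge0.
\]
This is a Lipschitz map of two variables, so its range is a null set in $\Rm^d$ when $d\ge3$. By Fubini's theorem, for almost every $(x,k)$ the copy almost surely misses $X([0,t_1])$. The conditional law of $(X(t_2),K(t_2))$ has a density. By the Markov property, $X([t_2,\infty))$ therefore misses $X([0,t_1])$ almost surely. A union over $t_1,t_2$ finishes the proof. $\Box$

\medskip\noindent{\bf Remark} (not needed below). Assumption (A4) can be dropped from the lemma, and hence from the theorem. By (\ref{fourier}), $\bD(k)$ either has rank $d-1$ or is zero. Let $h={\rm tr}\,\bD$. A non-negative function $\psi$ with bounded second derivatives satisfies $|\nabla\psi|^2\le C\psi$. Applying this to $e\cdot\bD e$ for fixed vectors $e$ gives $|\nabla\bD|^2\le Ch$, and also $|\bD|\le h$. If $h(k_0)=0$, then $K\equiv k_0$ and $X$ is a straight line. Otherwise, $L\log h$ is bounded on $\{h>0\}$, so by Dynkin's formula $K$ never leaves this open set. The proof above then applies on $\Rm^d\times\{|k|=v,\ h>0\}$.

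\section{Proof of Theorem \ref{thm}}\label{sec:proof}

We will deduce the theorem from an approximate martingale property. Throughout, $\delta$ is small and
\[
\ell=\delta^{-1/12}.
\]
For a continuous path $K$, let
\[
m_t(K)=\min_{0\le s\le s'\le t}\Big|\int_0^1K\big(s+\theta(s'-s)\big)\,d\theta\Big|
\]
be the smallest modulus of a mean velocity over a subinterval of $[0,t]$. It is continuous and non-increasing in $t$, and it is $1$-Lipschitz in $K$ for the uniform norm. For $s<s'$ the quantity being minimized is $|X(s')-X(s)|/(s'-s)$, and for $s=s'$ it is $|K(s)|$. Lemma \ref{lem:simple} thus implies that the limit process satisfies
\begin{equation}\label{mpos}
m_T(K)>0\quad\hbox{almost surely, for every }T.
\end{equation}
Our stopping time is
\[
\tau=\inf\{t\ge0:\ m_t(K^\delta)\le1/\ell\}.
\]

Let $w$ be a Brownian motion in $\Rm^{d+1}$ independent of the medium. Let ${\cal G}_t$ be the completed $\sigma$-algebra generated by $P^\delta(s)$ and $w(s)$, $s\le t$. Define $\tilde P^\delta=(\tilde K^\delta,\tilde Z^\delta)$ to be $P^\delta$ up to time $\tau$, and afterwards the solution of (\ref{sde}) that starts from $P^\delta(\tau)$. For a smooth function $g$ on $\Rm^{d+1}$, bounded with all its derivatives, put
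\[
N_t(g)=g(\tilde P^\delta(t))-\int_0^tLg(\tilde P^\delta(s))\,ds.
\]

\begin{proposition}\label{prop}
For every such $g$ and every $T>0$ there is a constant $C$ with the following property. For all small $\delta$, all $({\cal G}_t)$-stopping times $\sigma\le\sigma'\le T$, and all ${\cal G}_\sigma$-measurable $\zeta$ with $|\zeta|\le1$,
\begin{equation}\label{mart}
\big|\E\big\{[N_{\sigma'}(g)-N_\sigma(g)]\,\zeta\big\}\big|\le C/\ell.
\end{equation}
\end{proposition}

\noindent{\bf Proof of Theorem \ref{thm}.} Let $\delta_n\to0$. By Aldous's criterion \cite{Ald}, the continuous processes $\tilde P^{\delta_n}$, which have a fixed initial value, are tight provided that
\[
\Delta_n=\tilde P^{\delta_n}(\sigma_n+h_n)-\tilde P^{\delta_n}(\sigma_n)\to0\quad\hbox{in probability}
\]
for all uniformly bounded stopping times $\sigma_n$ and all positive constants $h_n\to0$. Apply (\ref{mart}) with $g(p)=e^{i\xi\cdot p}$ and $\zeta=\bar g(\tilde P^{\delta_n}(\sigma_n))$. Since $Lg$ is bounded, we get
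\[
|\E e^{i\xi\cdot\Delta_n}-1|\le C_\xi\,(h_n+\delta_n^{1/12})\to0\qquad\hbox{for every }\xi.
\]
Thus $\Delta_n\to0$ in probability, and tightness follows.

Next, take $\sigma,\sigma'$ deterministic in (\ref{mart}), and let $\zeta$ be a bounded continuous function of the path of $\tilde P^\delta$ up to time $\sigma$. We find that every limit point solves the martingale problem for $L$. By uniqueness, $\tilde P^\delta$ converges in law to $P$.

Finally, if $\tau\le T$ then $m_T(\tilde K^\delta)\le1/\ell$. Since $m_T$ is continuous, for every $\eta>0$ we have
\[
\limsup_{\delta\to0}\Pm(\tau\le T)\le\limsup_{\delta\to0}\Pm\big(m_T(\tilde K^\delta)\le\eta\big)\le\Pm\big(m_T(K)\le\eta\big).
\]
By (\ref{mpos}), the right side tends to zero with $\eta$. So $P^\delta=\tilde P^\delta$ on $[0,T]$ with probability tending to one, and $P^\delta$ also converges in law to $P$. $\Box$

\subsection{The proof of Proposition \ref{prop}}

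By linearity we may take $g$ and $\zeta$ real. We drop the superscript $\delta$ from $Y^\delta,K^\delta,Z^\delta,P^\delta$, since the limit process no longer appears. Constants may depend on $g$, $T$, $v$ and the law of $F$.

For a smooth, possibly random, function $u(y,p)$, set
\[
Au=f(y)\cdot\nabla_pu,\qquad Iu=\int_0^\ell u(y-sk,p)\,ds,\qquad\Theta u=u(y-\ell k,p).
\]
By (\ref{char2}), the time derivative along $(Y(t),P(t))$ is $-\delta^{-1}k\cdot\nabla_y+\delta^{-1/2}A$. Since $-k\cdot\nabla_yIu=\Theta u-u$, it follows that
\begin{equation}\label{basic}
\delta\,\frac d{dt}Iu=\Theta u-u+\sqrt\delta\,AIu.
\end{equation}
We use this formula twice, with
\[
u_1=Ag,\qquad u_2=AIu_1-\E[AIu_1].
\]
Both functions have mean zero at each fixed $(y,p)$. By stationarity,
\[
\E[AIu_1]=\sum_{i,j}\partial_{p_i}\Big(\int_0^\ell\E[f_i(0)f_j(-sk)]\,ds\;\partial_{p_j}g\Big)=:L^\ell g,
\]
which is (\ref{a}) with the integral truncated at $\ell$. As $\frac d{dt}g=\delta^{-1/2}u_1$, formula (\ref{basic}) gives the exact identity
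\begin{equation}\label{identity}
\frac d{dt}\Big[g+\sqrt\delta\,Iu_1+\delta\,Iu_2\Big]=L^\ell g+\sqrt\delta\,AIu_2+\Psi,\qquad\Psi:=\delta^{-1/2}\,\Theta u_1+\Theta u_2.
\end{equation}
The function $\Psi(y,p)$ has mean zero, and it involves the medium only through $f$ and $\nabla f$ on the segment
\begin{equation}\label{segment}
\{y-sk:\ \ell\le s\le2\ell\},
\end{equation}
which lies ahead of the ray. The terms in (\ref{identity}) are controlled by the next two lemmas.

\begin{lemma}\label{lem:rem}
There is a random variable $\Lambda\ge1$, with $\E\Lambda\le C\ell$, such that for $|y|\le3vT/\delta$, $k$ in the shell and $z\in\Rm$,
\begin{gather}
|\sqrt\delta\,Iu_1+\delta\,Iu_2|+|L^\ell g-Lg|\le C/\ell,\qquad|\sqrt\delta\,AIu_2|\le C\Lambda/\ell^2,\label{rem1}\\
|\Psi|\le C\ell^6,\qquad|\nabla_{y,p}\Psi|\le C\ell^7\Lambda.\label{rem2}
\end{gather}
\end{lemma}

\begin{lemma}\label{lem:mix}
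Let $t\le T$, and let $Q$ be ${\cal G}_t$-measurable, with $|Q|\le1$ and $Q=0$ on $\{\tau\le t\}$. Then
\[
\big|\E\big[Q\,\Psi(Y(t),P(t))\big]\big|\le C/\ell,
\]
with $C$ independent of $t$ and $Q$.
\end{lemma}

The proposition follows quickly from these lemmas. By It\^o's formula, $N_t(g)-N_{t\wedge\tau}(g)$ is a martingale, so it contributes nothing to (\ref{mart}). Integrating (\ref{identity}) from $\sigma\wedge\tau$ to $\sigma'\wedge\tau$ and using (\ref{rem1}), we obtain
\[
\Big|N_{\sigma'\wedge\tau}(g)-N_{\sigma\wedge\tau}(g)-\int_0^T{\bf1}_{\{\sigma\le t<\sigma'\wedge\tau\}}\Psi(Y(t),P(t))\,dt\Big|\le\frac C\ell+\frac{C\Lambda}{\ell^2}.
\]
The right side has expectation at most $C/\ell$. Lemma \ref{lem:mix}, applied for each $t$ with $Q=\zeta\,{\bf1}_{\{\sigma\le t<\sigma'\wedge\tau\}}$, now gives (\ref{mart}). It remains to prove the two lemmas.

\subsection{The estimate for the remainders}

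We prove Lemma \ref{lem:rem} with $\Lambda=1+\|F\|_{C^3(B(0,\delta^{-2}))}$. On any unit ball $U$, interpolation, the boundedness of $F$ and the Sobolev embedding give, for $n>3$,
\[
\|F\|_{C^3(U)}\le C_n\|F\|_{C^0(U)}^{1-3/n}\|F\|_{C^n(U)}^{3/n}\le C_n\|F\|_{H^{n+d}(U)}^{3/n}.
\]
Hence $\Lambda\le1+C_n\|F\|^{3/n}_{H^{n+d}(B(0,\delta^{-2}+1))}$. By (\ref{sob}) and Jensen's inequality, $\E\Lambda\le C_n\delta^{-3d/n}$. The choice $n=36d$ yields $\E\Lambda\le C\ell$.

Since $R$ is Schwartz, $|L^\ell g-Lg|\le C/\ell$ and $|L^\ell g|+|\nabla_pL^\ell g|\le C$ for $k$ in the shell. We have $u_1=f(y)\cdot\nabla g(p)$ and
\[
u_2=\int_0^\ell\Big\{f(y)\cdot\nabla^2g(p)f(y-sk)-s\,\partial_mV(y)\;\partial_mf(y-sk)\cdot\nabla g(p)\Big\}\,ds-L^\ell g.
\]
Here $f$ and $\nabla f$ are bounded. Also $|\nabla^2f|\le C\Lambda$ at all points $y-sk$, $0\le s\le2\ell$, because these lie in $B(0,\delta^{-2})$. Each integration in $s$ and each derivative in $k$ costs at most a factor $C\ell$. Therefore
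\begin{gather*}
|\Theta u_1|\le C,\qquad|Iu_1|+|\nabla_{y,p}\Theta u_1|\le C\ell,\qquad|\Theta u_2|\le C\ell^2,\qquad|Iu_2|\le C\ell^3,\\
|\nabla_{y,p}\Theta u_2|\le C\ell^3\Lambda,\qquad|AIu_2|\le C\ell^4\Lambda.
\end{gather*}
As $\sqrt\delta=\ell^{-6}$, these bounds give (\ref{rem1}) and (\ref{rem2}). $\Box$

\subsection{The estimate for $\Psi$}

We now prove Lemma \ref{lem:mix}. Conditioning on $w$, we may assume that $Q$ is a Borel function of the path $(Y,P)$ on $[0,t]$.

\medskip\noindent{\bf The region ahead has not been visited.} We claim that, on $\{t<\tau\}$,
\begin{equation}\label{fresh}
\big|Y(s)-\big(Y(t)-2\ell K(t)\big)\big|\ge2\ell|K(t)|\qquad\hbox{for all }s\le t.
\end{equation}
If $t-s\le\delta\ell^3$, then $K$ varies by at most $C\sqrt\delta\,\ell^3=C\ell^{-3}$ on $[s,t]$. Hence
\[
(Y(s)-Y(t))\cdot K(t)=\delta^{-1}\int_s^tK(s')\cdot K(t)\,ds'\ge0,
\]
which implies (\ref{fresh}). If $t-s\ge\delta\ell^3$, then the definition of $\tau$ gives
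\[
|Y(s)-Y(t)|\ge\frac{t-s}{\delta\ell}\ge\ell^2\ge4\ell|K(t)|,
\]
and (\ref{fresh}) follows from the triangle inequality.

\medskip\noindent{\bf Freezing the endpoint.} By (\ref{char2}) and (\ref{energy}), the point $(Y(t),P(t))$ lies in the deterministic set
\[
|y|\le2vT/\delta,\qquad\big||k|-v\big|\le C\sqrt\delta,\qquad|z|\le C/\sqrt\delta.
\]
Cover this set by at most $C\delta^{-3d-2}$ disjoint cubes of side $\delta$, each of which meets it. For the cube with center $q$, let $Q_q$ be $Q$ times the indicator that $(Y(t),P(t))$ lies in that cube. By (\ref{rem2}),
\begin{equation}\label{freeze}
\Big|\E\big[Q\,\Psi(Y(t),P(t))\big]-\sum_q\E[Q_q\Psi(q)]\Big|\le C\delta\ell^7\,\E\Lambda\le C\ell^{-4}.
\end{equation}

\medskip\noindent{\bf Decoupling.} Fix $q=(y,k,z)$, and consider the concentric balls
\[
U_j=B(y-2\ell k,\ jv\ell/4),\qquad j=5,6,7.
\]
The segment (\ref{segment}) lies in $U_5$, so $\Psi(q)$ is determined by $F$ in $U_5$. On the other hand, (\ref{fresh}) and (\ref{energy}) show that $Y([0,t])$ avoids $U_7$ whenever $Q_q\ne0$. We may thus regard $Q_q$ as a function of the path that vanishes on all paths entering $U_7$.

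It follows that $Q_q$ is determined by $F$ outside $U_6$. To see this, take a smooth function $\chi$ that vanishes near $\overline{U_6}$ and equals one outside $U_7$. Solve (\ref{char2}) with $\chi f$ in place of $f$ and with the same initial data. The new path is determined by $F$ outside $U_6$. If either of the two paths avoids $U_7$ during $[0,t]$, then it solves both systems, and the paths coincide on $[0,t]$ by uniqueness. Hence $Q_q$ takes the same value on both paths.

Since $\E\Psi(q)=0$, the covariance inequality (\ref{cov}) and (\ref{rem2}) now give
\[
\sum_q\big|\E[Q_q\Psi(q)]\big|\le C\delta^{-3d-2}\,\ell^6\,\phi(v\ell/4)^{1/2}\le C/\ell.
\]
The last step holds because $\delta^{-1}=\ell^{12}$ and $\phi$ decays faster than any power. Together with (\ref{freeze}), this proves Lemma \ref{lem:mix}, and with it Proposition \ref{prop} and Theorem \ref{thm}. $\Box$

\begin{thebibliography}{99}

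\bibitem{Ald} D. Aldous, Stopping times and tightness, {\it Ann. Probab.} {\bf 6} (1978), 335--340.

\bibitem{BKR} G. Bal, T. Komorowski and L. Ryzhik, Self-averaging of Wigner transforms in random media, {\it Comm. Math. Phys.} {\bf 242} (2003), 81--135.

\bibitem{BR} G. Bal and L. Ryzhik, Wave field correlations in weakly mismatched random media, arXiv:math/0511091 (2005).

\bibitem{Bill} P. Billingsley, {\it Convergence of Probability Measures}, Wiley, New York, 1968.

\bibitem{BLB} T. Bodineau and P. Le Bris, Linear Landau equation as a limit of a tagged particle in mean field interaction with a free gas, arXiv:2602.16440 (2026).

\bibitem{DGL} D. D\"urr, S. Goldstein and J. L. Lebowitz, Asymptotic motion of a classical particle in a random potential in two dimensions: Landau model, {\it Comm. Math. Phys.} {\bf 113} (1987), 209--230.

\bibitem{Hor} L. H\"ormander, Hypoelliptic second order differential equations, {\it Acta Math.} {\bf 119} (1967), 147--171.

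\bibitem{IK} K. Ichihara and H. Kunita, A classification of the second order degenerate elliptic operators and its probabilistic characterization, {\it Z. Wahrsch. Verw. Gebiete} {\bf 30} (1974), 235--254.

\bibitem{KP} H. Kesten and G. C. Papanicolaou, A limit theorem for stochastic acceleration, {\it Comm. Math. Phys.} {\bf 78} (1980), 19--63.

\bibitem{KR} T. Komorowski and L. Ryzhik, Diffusion in a weakly random Hamiltonian flow, {\it Comm. Math. Phys.} {\bf 263} (2006), 277--323; arXiv:math-ph/0505082.

\bibitem{KR2} T. Komorowski and L. Ryzhik, The stochastic acceleration problem in two dimensions, {\it Israel J. Math.} {\bf 155} (2006), 157--203; arXiv:math-ph/0505083.

\bibitem{Kushner} H. J. Kushner, {\it Approximation and Weak Convergence Methods for Random Processes}, MIT Press, Cambridge, 1984.

\bibitem{PSV} G. C. Papanicolaou, D. W. Stroock and S. R. S. Varadhan, Martingale approach to some limit theorems, in {\it Papers from the Duke Turbulence Conference}, Duke Univ. Math. Ser. III, Durham, 1977.

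\bibitem{SV} D. W. Stroock and S. R. S. Varadhan, {\it Multidimensional Diffusion Processes}, Springer, Berlin, 1979.

\end{thebibliography}

\end{document}
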